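\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ocone}{opencone}
\DeclareMathOperator{\susp}{susp}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short solution to the absolute cone conjecture]{A short solution to de Groot's absolute cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolute cone, acyclic point complements, Kline sphere characterization, double suspension}

\begin{abstract}
De Groot conjectured that an $n$-dimensional compactum which is a cone at each of its points must be an $n$-cell. Guilbault proved that this holds for $n\leq3$, fails for $n\geq5$, and is equivalent for $n=4$ to the $3$-dimensional Poincar\'e Conjecture. We give a simpler proof of his theorem. The positive part needs no theory of ANRs or homology manifolds: Mayer--Vietoris sequences reduce it to the classical characterizations of the circle and the $2$-sphere. The counterexamples are verified without mapping cylinders or taming theorems.
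\end{abstract}
\maketitle

\section{Introduction}

Say that a compactum (compact metric space) $X$ is a \emph{cone at} $x$ if some homeomorphism from $X$ onto a cone sends $x$ to the vertex. If $X$ is a cone at every one of its points, it is called an \emph{absolute cone}. In 1971, de Groot \cite{Gr} proposed the following characterization of cells.

\begin{conjecture}
An absolute cone of finite dimension $n$ is an $n$-cell.
\end{conjecture}

His companion conjecture, on suspensions and spheres, was studied by Szyma\'nski \cite{Sz} and Mitchell \cite{Mi}. For cones, Nadler announced the cases $n=1,2$ (see \cite{Gu}), and Guilbault \cite{Gu} settled the problem in all dimensions.

\begin{theorem}[Guilbault]\label{main}
The conjecture holds for $n\leq3$ and fails for every $n\geq5$. The $4$-dimensional absolute cones are exactly the cones over homotopy $3$-spheres, and the case $n=4$ is equivalent to the $3$-dimensional Poincar\'e Conjecture.
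\end{theorem}

By Perelman's work, de Groot's conjecture is therefore true precisely when $n\leq4$. We prove Theorem \ref{main} as stated, without using that work.

Guilbault obtains the positive results by first showing that a finite-dimensional absolute cone is an ENR homology manifold with boundary. His route uses West's finiteness theorem, the Bredon--Bryant theorem on homogeneous ENRs, theorems of Mitchell and Raymond on boundaries and factors of homology manifolds, and Wilder's recognition of homology manifolds of dimension at most $2$. Our main observation is that this structure theorem can be bypassed. It is enough to keep track of one property: \emph{the complement of every point is acyclic}. A suitable base of the cone has this property, and one Mayer--Vietoris sequence passes it to the links of points in that base. A locally path connected compactum with the property is a sphere as soon as it has nonzero reduced homology in some degree $\leq2$.

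For the negative results we use Guilbault's examples. As in \cite{Gu}, their interiors are manifolds by the double suspension theorem or, when $n=4$, by a theorem of Freedman. We also keep his idea of shrinking a cone line to a point. We shrink it directly, by smooth general position, instead of appealing to the taming theorem of \cite{CE}. A product description of its complement then replaces the mapping cylinder constructions. No result of \cite{Gu} is assumed; other arguments adapted from that paper are identified where they occur.

\section{Definitions, notation, and preliminary lemmas}

\subsection{Cones, suspensions and joins}

For a compactum $L$, let $\cone(L)=L\times[0,1]/L\times\{0\}$, with the convention that $\cone(\varnothing)$ is a point. Write $t\cdot y$ for the image of $(y,t)$, and $J\cdot A=\{t\cdot y\mid t\in J,\ y\in A\}$. We identify $L$ with the \emph{base} $1\cdot L$ and put $\ocone(L)=\cone(L)-L$. The arcs $I_y=[0,1]\cdot y$ are the \emph{cone lines}. Four facts are immediate.

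\begin{enumerate}
\item[(C1)] A nonempty subset that is closed under decreasing $t$ is contractible. Examples are $\cone(L)$ and $\cone(L)-y$ for $y\in L$.
\item[(C2)] A subset that contains $L$, omits the vertex, and is closed under increasing $t$ deformation retracts to $L$.
\item[(C3)] If $0<s,t<1$, a reparametrization of $[0,1]$ induces a self-homeomorphism of $\cone(L)$ taking $s\cdot y$ to $t\cdot y$.
\item[(C4)] $\cone(L)$ is the one-point compactification of $L\times(0,1]$. Hence a compactum $X$ is a cone at $x$ whenever $X-x\approx L\times(0,1]$.
\end{enumerate}

A cone is a join with one point, and the suspension $\susp(L)$ is the join of $L$ with two points. The join operation $*$ is associative on compacta.

\subsection{Homology and dimension}

We use singular homology with integer coefficients, and set $\rH_{-1}(\varnothing)=\mathbb{Z}$. A space is \emph{acyclic} if all its reduced homology vanishes; in particular it is nonempty. If $P$ and $Q$ are acyclic open subsets of a space, the Mayer--Vietoris sequence gives
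\begin{equation}\label{mv}
\rH_j(P\cap Q)\cong\rH_{j+1}(P\cup Q)\qquad\text{for all }j.
\end{equation}
Abbreviate $H_i(X,X-A)$ to $H_i(X|A)$. The next lemma is a form of a classical fact of dimension theory. Its proof uses only the inductive definition of dimension.

\begin{lemma}\label{dimension}
If $X$ is a nonempty compactum of dimension $n<\infty$, then $H_i(X|x)\neq0$ for some $x\in X$ and some $i\leq n$.
\end{lemma}

\begin{proof}
Suppose not. We show by induction on $k\geq-1$ that $H_i(X|A)=0$ whenever $A$ is closed, $\dim A\leq k$ and $i+k\leq n$. Taking $A=X$ and $k=n$ then gives the contradiction $H_0(X)=0$.

If $k=-1$, then $A$ is empty and there is nothing to prove. Let $k\geq0$ and suppose $0\neq c\in H_i(X|A)$. A singular chain that misses the intersection of a nested family of compact sets misses one of them. So, by Zorn's Lemma, there is a minimal closed set $C\subseteq A$ such that the image of $c$ in $H_i(X|C)$ is nonzero. Since $i\leq n$, the set $C$ has more than one point. Choose a nonempty open subset $O$ of $C$ that is not dense in $C$ and whose frontier in $C$ has dimension $\leq k-1$. This frontier is the intersection of the proper closed subsets $C_1=\overline{O}$ and $C_2=C-O$. In the Mayer--Vietoris sequence
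\[
H_{i+1}(X|C_1\cap C_2)\longrightarrow H_i(X|C)\longrightarrow H_i(X|C_1)\oplus H_i(X|C_2)
\]
the first group vanishes by induction. Thus $c$ has nonzero image in $H_i(X|C_1)$ or in $H_i(X|C_2)$, contrary to minimality.
\end{proof}

\subsection{Spaces with acyclic point complements}

Let $S$ be a metric continuum with more than one point. We need two classical theorems.
\begin{itemize}
\item (Moore; see \cite[Ch.~IX]{Na}.) If every pair of distinct points separates $S$, then $S\approx S^1$.
\item (Bing \cite{Bi}.) If $S$ is locally connected, every simple closed curve in $S$ separates $S$, and no pair of points does, then $S\approx S^2$.
\end{itemize}
Their hypotheses can be checked by Alexander's proof of the Jordan--Brouwer theorem \cite{Al}, \cite[\S2.B]{Ha}. Spaces with acyclic point complements were studied by McCord \cite{Mc}, and we claim no novelty for the following lemma.

\begin{lemma}\label{spheres}
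Let $S$ be a locally path connected compactum such that $S-p$ is acyclic for every $p\in S$. If $\rH_d(S)\neq0$ for some $d\in\{0,1,2\}$, then $S\approx S^d$.
\end{lemma}

\begin{proof}
We first show that $S-A$ is acyclic for every arc $A\subseteq S$. Cut $A$ at a point $p$ into halves $A_1$ and $A_2$. Since $S-p$ is acyclic, Mayer--Vietoris gives
\[
\rH_j(S-A)\cong\rH_j(S-A_1)\oplus\rH_j(S-A_2).
\]
By repeated bisection, a cycle that does not bound in $S-A$ would fail to bound in the complement of each of a nested sequence of subarcs shrinking to a point $q$. But it bounds a chain in $S-q$, and that chain misses one of the subarcs.

Now let $p\neq q$ be points of $S$, and let $J$ be any simple closed curve through them. Apply \eqref{mv} to the complements of $p$ and $q$, and then to the complements of the two arcs of $J$ joining them. This gives
\begin{equation}\label{jordan}
\rH_j(S-\{p,q\})\cong\rH_{j+1}(S),\qquad \rH_j(S-J)\cong\rH_{j+2}(S).
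\end{equation}

If $S$ is the disjoint union of two nonempty open sets, each of them is a single point, because point complements are connected. So $S\approx S^0$. Otherwise $S$ is a path connected continuum with more than one point, and we use \eqref{jordan} with $j=0$. If $H_1(S)\neq0$, every pair of points separates $S$, so $S\approx S^1$. If $H_1(S)=0$, then $H_2(S)\neq0$. In this case no pair of points separates $S$ and every simple closed curve does, so $S\approx S^2$. The sphere obtained has dimension $d$, since $\rH_d(S)\neq0$.
\end{proof}

\section{Absolute cones}

Cones are connected, so a $0$-dimensional absolute cone is a point. In this section $X$ is an absolute cone of dimension $n$, where $1\leq n<\infty$. For each $x\in X$, fix a cone structure on $X$ with vertex $x$, and call its base $L_x$. Put
\[
B=\{z\in X\mid X-z\text{ is acyclic}\}.
\]
This set is invariant under all self-homeomorphisms of $X$. By (C1), it contains every $L_x$. The next two propositions adapt arguments from \cite[\S3]{Gu}.

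\begin{proposition}\label{base}
There is a point $v\in X$ with $L_v=B$. Moreover, $\rH_d(B)\neq0$ for some $d$ with $0\leq d\leq n-1$.
\end{proposition}

\begin{proof}
Since $X$ is contractible, $H_{d+1}(X|x)\cong\rH_d(X-x)\cong\rH_d(L_x)$. Lemma \ref{dimension} therefore provides $v\notin B$ and $d\leq n-1$ with $\rH_d(L_v)\neq0$. Here $d\geq0$, because $L_v$ is nonempty.

It remains to show that a point $x\neq v$ outside $L_v$ is also outside $B$. Use the cone structure at $x$ to write $v=t\cdot y$ with $y\in L_x$. Then $0<t<1$, since $v\notin B$. Let $A=[0,t]\cdot y$. By (C3), $A-x$ misses $B$, so $A$ misses $L_v$. Thus
\[
L_v\subseteq X-A\subseteq X-v.
\]
The composite inclusion is a homotopy equivalence, so $\rH_d(X-A)\neq0$. By (C2), both $X-A$ and $X-x$ deformation retract to $L_x$. Hence $\rH_d(X-x)\neq0$, and $x\notin B$.
\end{proof}

\begin{proposition}\label{local}
Let $z\in B$. In the cone structure at $z$, we have $B=L_z\cup\cone(K)$ for a compact set $K\subseteq L_z$. The space $B-z$ is contractible, and both $B$ and $K$ are locally path connected.
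\end{proposition}

\begin{proof}
Let $K=\{y\in L_z\mid\frac12\cdot y\in B\}$. This set is compact because $B=L_v$ is. By (C3), each segment $(0,1)\cdot y$ lies in $B$ or misses $B$, which gives the description of $B$. By (C2), both $B-z$ and $X-z$ deformation retract to $L_z$. Since $z\in L_v$, the space $X-z$ is contractible by (C1), and hence so is $B-z$.

The set $B-L_z=\ocone(K)$ is open in $B$, so $z$ has arbitrarily small path connected open neighborhoods in $B$. As $z$ was arbitrary, $B$ is locally path connected. So is its open subset $(0,1)\cdot K\approx K\times(0,1)$, and therefore so is $K$.
\end{proof}

The following step takes the place of homology manifold theory.

\begin{proposition}\label{descent}
With $z$ and $K$ as above, $\rH_j(K)\cong\rH_{j+1}(B)$ for all $j$, and $K-y$ is acyclic for every $y\in K$.
\end{proposition}

\begin{proof}
For the first assertion, apply \eqref{mv} to the contractible open subsets $B-z$ and $\ocone(K)$ of $B$. For the second, cut the cone line $I_y$ at $p=\frac12\cdot y$ and consider the open subsets
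\[
P=B-[0,\tfrac12]\cdot y,\qquad Q=\ocone(K)-[\tfrac12,1)\cdot y
\]
of $B$. By (C2), $P$ deformation retracts to the contractible space $L_z$. By (C1), $Q$ is contractible. Moreover,
\[
P\cup Q=B-p,\qquad P\cap Q\approx(K-y)\times(0,1).
\]
Since $B-p$ is contractible by Proposition \ref{local}, \eqref{mv} shows that $K-y$ is acyclic.
\end{proof}

\begin{theorem}\label{positive}
If $n\leq3$, then $X$ is an $n$-cell. If $n=4$, then $X$ is the cone over a homotopy $3$-sphere, that is, over a closed simply connected $3$-manifold.
\end{theorem}

\begin{proof}
By Proposition \ref{base}, $X\approx\cone(B)$ and $\rH_d(B)\neq0$ for some $d$ with $0\leq d\leq n-1\leq3$.

If $d\leq2$, Proposition \ref{local} and Lemma \ref{spheres} give $B\approx S^d$. Thus $X$ is a $(d+1)$-cell, and $n=d+1\leq3$.

If $d=3$, then $n=4$. For any $z\in B$, Propositions \ref{local} and \ref{descent} show that Lemma \ref{spheres} applies to $K$, with $H_2(K)\neq0$. So $K\approx S^2$, and the neighborhood $\ocone(K)$ of $z$ is homeomorphic to $\R^3$. Hence $B$ is a closed $3$-manifold. It is the union of the contractible open sets $B-z$ and $\ocone(K)$, which meet in a copy of $S^2\times(0,1)$. By van Kampen's theorem, it is simply connected.
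\end{proof}

\section{Counterexamples in higher dimensions}

We use the same two deep theorems as \cite{Gu}.
\begin{itemize}
\item (Cannon \cite{Ca}, Edwards \cite{Ed}.) If $\Sigma$ is a closed $k$-manifold with the integral homology of $S^k$, then $\susp(\susp(\Sigma))\approx S^{k+2}$.
\item (Freedman \cite[Cor.~1.3]{Fr}.) If $H$ is a homotopy $3$-sphere, then $H\times\R\approx S^3\times\R$. Compactifying the two ends gives $\susp(H)\approx S^4$.
\end{itemize}
We also need three textbook facts about manifolds without boundary.
\begin{enumerate}
\item[(M1)] The compactly supported homeomorphisms of a connected manifold act transitively on it.
\item[(M2)] A subset of dimension $\leq n-2$ cannot separate a connected $n$-manifold \cite[Ch.~IV]{HW}.
\item[(M3)] Let $\ell$ be a smooth, properly embedded line in a smooth manifold $M$ of dimension $\geq4$. If a homotopy of $\ell$, stationary outside a compact part of $\ell$, carries it into an open set, then so does some compactly supported diffeomorphism of $M$.
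\end{enumerate}
The last is the familiar absence of knots above dimension $3$. A generic one-parameter family of curves in $M$ has no crossings or cusps, so a small perturbation makes the homotopy an isotopy, and the isotopy extension theorem applies; see \cite[Chs.~3 and~8]{Hi}.

One proposition serves for all the examples.

\begin{proposition}\label{criterion}
Let $B$ be a compactum such that $\ocone(B)$ is an $n$-manifold, $n\geq4$. Suppose that $F\subseteq B$ is finite and that $G=B-F$ is a connected smooth $(n-1)$-manifold. Then $X=\cone(B)$ is a cone at every point of $X-F$. If $X$ is an $n$-cell, then $B\approx S^{n-1}$.
\end{proposition}

\begin{proof}
Points of $X-B$ have euclidean neighborhoods, while points of $B$ have contractible complements. So if $X$ is an $n$-cell, $B$ is its boundary sphere.

Let $v$ be the vertex. By (M1), a self-homeomorphism of $X$ takes $v$ to any given point of $X-B$, so $X$ is a cone at all such points. Now fix $z\in G$. By (C4), it suffices to show that
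\[
X-z\;\approx\;X-I_z\;\approx\;L\times(0,1]
\]
for some compactum $L$.

\medskip
\noindent\textsc{Claim 1.} \emph{Given open sets $O\supseteq I_z$ and $W\ni z$, there is a self-homeomorphism $f$ of $X$ that fixes $z$, is the identity outside $O$, and carries $I_z$ into $W$.}

Choose $\varepsilon\in(0,1)$ and an open neighborhood $D\approx\R^{n-1}$ of $z$ in $G$ so that $O$ contains the open sets
\[
N=[0,\varepsilon)\cdot B\qquad\text{and}\qquad E=(0,1]\cdot D.
\]
We first move $I_z$ into the half-space $E$. By (M1), there is a compactly supported homeomorphism $g$ of the connected manifold $N$ with $g(v)\in(0,\varepsilon)\cdot D$. Then $\Gamma=g^{-1}\big((0,\varepsilon)\cdot D\big)$ is a connected open neighborhood of $v$ in $N$.

Consider the line $\ell=(0,\varepsilon)\cdot z$ in the smooth $n$-manifold $M=(0,\varepsilon)\cdot G\approx G\times(0,\varepsilon)$. Since $N-M$ has dimension $\leq1$, the open set $\Gamma\cap M$ is path connected by (M2). It contains $(0,a]\cdot G$ for small $a$, because $v\in\Gamma$. It contains $[b,\varepsilon)\cdot z$ for some $b\in(a,\varepsilon)$, because $g$ has compact support. Join $a\cdot z$ to $b\cdot z$ by a path in $\Gamma\cap M$. The level $a\cdot G$ is a deformation retract of $M$. So, after preceding the path by a loop in that level, we may assume that it is homotopic in $M$, rel endpoints, to the segment $[a,b]\cdot z$. Now (M3) gives a compactly supported diffeomorphism $k$ of $M$ with $k(\ell)\subseteq\Gamma$.

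Extend $g$ and $k$ to $X$ by the identity. Then $gk$ carries $\{v\}\cup\ell$ into $E$ and fixes the rest of $I_z$. Thus $gk(I_z)$ is a compact subset of $E$. Identify $(E,z)$ with $(\R^{n-1}\times[0,\infty),0)$, and choose a compactly supported radial homeomorphism $r$ of $E$ that compresses this set into $W$. Then $f=rgk$ proves the claim.

\medskip
\noindent\textsc{Claim 2.} $X-I_z\approx X-z$.

We follow Brown's argument for cellular sets \cite{Br}. Let $W_j$ be the open ball of radius $1/j$ about $z$, and start with $h_0=\mathrm{id}$ and $O_0=X$. Suppose we have a homeomorphism $h_j$ of $X$ fixing $z$, and an open set $O_j\supseteq I_z$. Apply Claim 1 to $O_j$ and $h_j^{-1}(W_{j+1})$, and put $h_{j+1}=h_jf$. Then choose an open set $O_{j+1}\supseteq I_z$, within distance $1/(j+1)$ of $I_z$, such that
\[
\overline{O}_{j+1}\subseteq O_j\qquad\text{and}\qquad h_{j+1}(O_{j+1})\subseteq W_{j+1}.
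\]
For $i\geq j$ we have $h_i=h_j$ outside $O_j$. So the sequence is eventually constant near each point of $X-I_z$, and its limit is an open embedding of $X-I_z$ in $X$. The image is $\bigcup_j\big(X-h_j(O_j)\big)=X-z$.

\medskip
\noindent\textsc{Claim 3.} \emph{$X-I_z\approx L\times(0,1]$, where $L$ is the complement in $B$ of the open unit ball about $z$ in $D\approx\R^{n-1}$.}

We have $X-I_z=(B-z)\times(0,1]$. In polar coordinates about $z$, the parts of $(B-z)\times(0,1]$ and $L\times(0,1]$ lying over the closed ball of radius $2$ are
\[
S^{n-2}\times(0,2]\times(0,1]\qquad\text{and}\qquad S^{n-2}\times[1,2]\times(0,1],
\]
and elsewhere the two spaces coincide. Each of $(0,2]\times(0,1]$ and $[1,2]\times(0,1]$ is a closed rectangle with one closed boundary arc removed, ending at $(2,0)$. So there is a homeomorphism between them that fixes $\{2\}\times(0,1]$ pointwise. Take its product with the identity of $S^{n-2}$, and extend by the identity.
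\end{proof}

\begin{theorem}\label{high}
For each $n\geq5$ there is an $n$-dimensional absolute cone that is not a cell.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a smooth homology $(n-2)$-sphere that is not simply connected. For example, remove an open ball from the Poincar\'e homology sphere to get an acyclic manifold $P$, and take $\Sigma=\partial(P\times[0,1]^{n-4})$ with corners rounded. This is a homology sphere by duality, and it retracts onto a copy of $P$.

Let $B=\susp(\Sigma)$, with suspension points $z$ and $z'$, and let $X=\cone(B)$, with vertex $v$. By the double suspension theorem, $\ocone(B)$ is an $n$-manifold. Proposition \ref{criterion}, with $F=\{z,z'\}$ and $G=\Sigma\times(0,1)$, shows that $X$ is a cone at every point other than $z$ and $z'$. Since $v*\{z,z'\}$ is an arc with endpoints $z$ and $z'$,
\[
X\approx\big(v*\{z,z'\}\big)*\Sigma\approx(z*z')*\Sigma\approx z*(z'*\Sigma).
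\]
So $X$ is also a cone at $z$, and likewise at $z'$. Finally, $B$ is not an $(n-1)$-sphere, because removing two points from it leaves a space that is not simply connected. By Proposition \ref{criterion}, $X$ is not a cell.
\end{proof}

\begin{theorem}\label{four}
For every homotopy $3$-sphere $H$, the space $\cone(H)$ is a $4$-dimensional absolute cone. It is a cell if and only if $H\approx S^3$.
\end{theorem}

\begin{proof}
Like every $3$-manifold, $H$ has a smooth structure. By Freedman's theorem, $\ocone(H)$ is a $4$-manifold. Apply Proposition \ref{criterion} with $B=H$ and $F=\varnothing$, and note that $\cone(S^3)$ is a cell.
\end{proof}

Theorems \ref{positive}, \ref{high} and \ref{four} together prove Theorem \ref{main}.

\end{document}
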